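\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathscr W}
\newcommand{\Co}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\M}{\mathscr M}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \textit{#2.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\osc}{osc}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Monotone Sobolev mappings by discrete replacement]{Approximation of Monotone Sobolev Mappings\\ by discrete replacement}
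\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec and Onninen proved that a monotone mapping of class $\W^{1,p}$, $1<p<\infty$, from a Jordan domain on a surface onto a Lipschitz domain is a uniform and strong limit of homeomorphisms with the same boundary values. We give an elementary proof of this theorem in its full generality. In place of $p$-harmonic mappings we use piecewise affine mappings that minimize an energy carried by the edges of a triangulation. For these the strong maximum principle is immediate, and injectivity follows from the Jordan curve theorem. No theory of the $p$-Laplace equation is needed.
\end{abstract}

\maketitle

\section{Introduction}

An energy-minimizing sequence of planar homeomorphisms may, in the limit, squeeze a whole continuum to a point. Existence theorems in geometric function theory and in two-dimensional elasticity are therefore set in the larger class of monotone Sobolev mappings. To justify the enlargement one has to show that each new mapping can be reached from homeomorphisms in the Sobolev norm. Iwaniec and Onninen did so in \cite{IO16}. Our purpose is to prove their theorem by simpler means.

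\medskip
\textbf{Monotone Mappings.} The notion goes back to Morrey \cite{Morrey}.

\begin{definition}
A continuous surjection between compact metric spaces is \emph{monotone} if the preimage of each point is connected. The preimage of each connected set is then connected as well \cite{Whyburn}.
\end{definition}

Let $\mathscr X$ and $\mathscr Y$ be homeomorphic closed, connected, oriented Riemannian surfaces of class $\Co^1$. \emph{Jordan domains of the same topological type} $\X\subset\mathscr X$ and $\Y\subset\mathscr Y$ arise by removing from the two surfaces the same finite number, possibly zero, of disjoint closed topological disks. We call $\Y$ \emph{Lipschitz} if near each of its points $\partial\Y$ is the graph of a Lipschitz function in some $\Co^1$ chart. As in \cite{IO16}, we regard $\mathscr Y$ as a $\Co^1$ submanifold of $\R^3$, so that $\W^{1,p}(\X,\Y)\subset\W^{1,p}(\X,\R^3)$. The following purely topological theorem is classical.

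\begin{theorem}[Youngs \cite{Youngs}]\label{youngs}
Each monotone map of $\overline\X$ onto $\overline\Y$ is a uniform limit of homeomorphisms of $\overline\X$ onto $\overline\Y$.
\end{theorem}

\medskip
\textbf{The Sobolev Approximation Theorem.} We shall prove:

\begin{theorem}[Iwaniec and Onninen \cite{IO16}]\label{main}
Suppose that $\X$ and $\Y$ are Jordan domains of the same topological type, that $\Y$ is Lipschitz, and that $1<p<\infty$. Let $h\colon\overline\X\to\overline\Y$ be monotone and of class $\W^{1,p}(\X,\Y)$. Then there are monotone maps $h_j\colon\overline\X\to\overline\Y$ such that
\begin{itemize}
\item[(i)] $h_j$ takes $\X$ homeomorphically onto $\Y$;
\item[(ii)] $h_j\to h$ uniformly on $\overline\X$;
\item[(iii)] $h_j\to h$ strongly in $\W^{1,p}(\X,\Y)$;
\item[(iv)] $h_j=h$ on $\partial\X$.
\end{itemize}
\end{theorem}

\medskip
\textbf{Earlier Proofs.} The proof in \cite{IO16} follows a scheme of Iwaniec, Kovalev and Onninen \cite{IKO}. One covers the target by small squares and, in the preimage of each square, replaces both coordinates of $h$ by $p$-harmonic functions. The energy does not increase, so uniform convexity turns uniform convergence into strong convergence.

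The difficulty is to show that the replacement is injective, for the preimage may have a wild boundary on which $h$ is only monotone. In \cite{IO16} a topological homeomorphism of the preimage is first obtained from modification theorems of Rad\'o and Youngs, and is then smoothed. The $p$-harmonic Rad\'o--Kneser--Choquet theorem of Alessandrini and Sigalotti \cite{AS} is applied on an exhaustion by smooth domains. The passage to the limit uses $\Co^{1,\alpha}$ estimates and a Hurwitz-type theorem from \cite{IO17}. Wiener's criterion supplies the boundary values, and special bi-Lipschitz maps from \cite{IO17} straighten the target. The injectivity problem is treated further in \cite{IO19}.

De Philippis and Pratelli \cite{DP} found another route, which builds on the extension theorems of Hencl and Pratelli \cite{HP} and includes $p=1$. It is confined to planar domains and bi-Lipschitz boundary data, so it does not give Theorem~\ref{main}.

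\medskip
\textbf{The Present Proof.} We keep the scheme of small squares and change the replacement. We triangulate the preimage of a square, more and more finely toward its boundary, and solve a Dirichlet problem on the resulting graph. A replacement is allowed to increase the energy slightly. Hence one fixed triangulation suffices, and injectivity never has to survive a passage to the limit. It follows from a single property of the solution: preimages of half-planes are connected.

None of the results listed in the last two paragraphs of the preceding discussion is used. Beyond textbook facts on surfaces and Sobolev spaces we quote only Theorem~\ref{youngs}, which serves to prove Lemma~\ref{top} and nothing else.

Several of the ideas are borrowed. The injectivity argument adapts the known proofs of Tutte's embedding theorem \cite{Tutte}, in particular those of Floater \cite{Floater} and Spielman \cite{Spielman}, to an infinite triangulation with monotone boundary data. The comparison of one coordinate with a multiple of the other comes from \cite{AS}. Continuity at the boundary is obtained from Moser's logarithmic test function \cite{Moser} and Lebesgue's device of integrating over circles \cite{Lebesgue}. As far as we know, discrete replacements have not been applied to this problem before.

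\section{Topological Preliminaries}

By the Schoenflies theorem, $\overline\X$ and $\overline\Y$ are compact surfaces with boundary. We also recall that homeomorphic $\Co^1$ surfaces are $\Co^1$-diffeomorphic; see \cite[Chapter 2]{Hirsch} and \cite{Munkres}.

\begin{lemma}\label{top}
Let $f\colon\overline\X\to\overline\Y$ be monotone.
\begin{itemize}
\item[(a)] The restriction of $f$ to $\partial\X$ is a monotone map onto $\partial\Y$.
\item[(b)] If $O\subset\mathscr Y$ is an open disk and $K\subset O$ is compact, then $f^{-1}(K)$ lies in a single $\Co^1$ chart of $\mathscr X$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts follow from Theorem~\ref{youngs}. For (a), note that a uniform limit of homeomorphisms between circles is monotone. For (b), take a homeomorphism $\Psi\colon\overline\X\to\overline\Y$ so close to $f$ that $\Psi(f^{-1}(K))\subset O$, and extend it over the removed disks to a homeomorphism $\mathscr X\to\mathscr Y$. The open set $\Psi^{-1}(O)$ is homeomorphic, and hence $\Co^1$-diffeomorphic, to the plane.
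\end{proof}

\subsection*{Flat Charts}
Since $\Y$ is Lipschitz, each point of $\overline\Y$ is the center of a \emph{flat chart}. By this we mean a homeomorphism $\kappa$ of an open set $O\subset\mathscr Y$ onto $(-3,3)^2$ with two properties. First,
\[
\kappa(O\cap\overline\Y)=(-3,3)^2\cap\Pi,
\]
where $\Pi$ is either the plane or the closed upper half-plane. Second, $\kappa$ is a $\Co^1$ chart followed by a shear $(y_1,y_2)\mapsto(y_1,y_2-\alpha(y_1))$ with $\alpha$ Lipschitz. When working in a flat chart we identify $O$ with $(-3,3)^2$.

\subsection*{Pre-cells}
Let $f\colon\overline\X\to\overline\Y$ be monotone. In a flat chart, let $Q\Subset(-3,3)^2$ be an open square that meets $\Pi$ and has sides parallel to the axes. Put
\begin{equation}\label{precell}
R=\overline Q\cap\Pi,\qquad A=f^{-1}(R),\qquad U=\X\cap f^{-1}(Q),\qquad\Gamma=A\setminus U .
\end{equation}
Thus $R$ is a closed rectangle. Following \cite{IO16}, we call $U$ the \emph{pre-cell} of $Q$.

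\begin{lemma}\label{cells}
The open set $U$ is connected, $f$ maps $\Gamma$ monotonically onto $\partial R$, and $f(\partial U)$ contains the four corners of $R$.
\end{lemma}

\begin{proof}
The set $f^{-1}(Q\cap\Pi)$ is connected and relatively open in $\overline\X$. A connected surface stays connected when its boundary is removed, so $U$ is connected.

The fiber of $f|_\Gamma$ over $y\in R\setminus Q$ is all of $f^{-1}(y)$. Over $y\in Q\cap\Pi$ it is $f^{-1}(y)\cap\partial\X$. By Lemma~\ref{top}(a), this set is empty if $y\in\inter R$, and is nonempty and connected if $y\in\partial\Pi$. This proves the second assertion. Finally, $\inter R\subset f(U)\subset Q$. Hence $f(\overline U)=R$ and $f(\partial U)\supset R\setminus Q$.
\end{proof}

\section{Analytical Requisites}

In this section $U\subset\R^2$ is a bounded domain, and $C$ stands for constants that depend only on $p$.

\subsection{The Energy}
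Let $\partial_1,\partial_2,\partial_3$ be the derivatives along the unit vectors $(1,0)$, $(0,1)$ and $(1,1)/\sqrt2$. For functions $u,v$ on a bounded open set $\Omega\subset\R^2$ define
\[
\E_\Omega[u]=\int_\Omega\big(|\partial_1u|^p+|\partial_2u|^p+|\partial_3u|^p\big),\qquad
\E_\Omega[(u,v)]=\E_\Omega[u]+\E_\Omega[v].
\]
Uniform convergence with bounded energy implies weak convergence of the derivatives. Since $\mathscr L^p$ is uniformly convex, for mappings in $\W^{1,p}(\Omega,\R^2)$ we have
\begin{equation}\label{strong}
f_k\to f\ \text{uniformly},\quad\limsup\E_\Omega[f_k]\le\E_\Omega[f]
\quad\Longrightarrow\quad f_k\to f\ \text{in }\W^{1,p}.
\end{equation}
The next lemma, a special case of a theorem of Marcus and Mizel \cite{MM}, takes care of the shear in a flat chart.

\begin{lemma}\label{shear}
If $\alpha\colon\R\to\R$ is Lipschitz and $u_k\to u$ uniformly and in $\W^{1,p}(\Omega)$, then $\alpha\circ u_k\to\alpha\circ u$ in $\W^{1,p}(\Omega)$.
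\end{lemma}

\begin{proof}
We may assume $|\alpha'|\le1$. Let $\beta$ be a primitive of $(1-|\alpha'|^p)^{1/p}$. By the chain rule, $\E_\Omega[(\alpha\circ u_k,\beta\circ u_k)]=\E_\Omega[u_k]$, and likewise for $u$. Now apply \eqref{strong}.
\end{proof}

\subsection{Triangulations}
Fix $\delta=2^{-m}$. Among the closed dyadic squares $S\subset U$ whose side satisfies $s(S)\le\min\{\delta,\frac1{10}\dist(S,\partial U)\}$, take the maximal ones. They form a Whitney decomposition of $U$, cut off at size $\delta$. By maximality, $\dist(S,\partial U)<22\,s(S)$ whenever $s(S)<\delta$. Consequently the sides of touching squares differ at most by a factor of two, and the concentric squares $3S\subset U$ have bounded overlap.

Call $S$ \emph{exceptional} if the midpoint of one of its sides is a corner of a smaller square, and \emph{ordinary} otherwise. Exceptional squares lie within distance $C\delta$ of $\partial U$. Cut each ordinary square along its diagonal of slope one. Cut each exceptional square along the segments from its center to all the corners that lie on its boundary. This gives a locally finite triangulation of $U$ by right isosceles triangles $T$ with
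\begin{equation}\label{small}
\diam T\le\tfrac17\dist(T,\partial U).
\end{equation}
Its graph is infinite and connected. We write $b\sim a$ for neighboring vertices. \emph{Piecewise affine} will mean continuous in $U$ and affine on each triangle.

Define a measure $\mu$ on the edges as follows. A triangle $T$ spreads uniformly over each of its three edges the mass $|T|$ if it comes from an ordinary square, and the mass $3\cdot2^p|T|$ otherwise. The \emph{discrete energy} of a piecewise affine function is
\[
\D[u]=\int|u'|^p\,d\mu=\sum_{[a,b]}c_{ab}\,|u(b)-u(a)|^p,\qquad c_{ab}=\frac{\mu([a,b])}{|a-b|^p}>0 .
\]
Here the prime is the derivative along an edge with respect to arc length. An ordinary triangle contributes exactly $\E_T[u]$. An exceptional one contributes between $\E_T[u]$ and $C\E_T[u]$, because $|\nabla u|$ is at most twice the larger of the absolute slopes along its legs. Thus
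\begin{equation}\label{compare}
\E_U[u]\le\D[u]\le\E_U[u]+C\int_{\{x\in U:\ \dist(x,\partial U)<C\delta\}}|\nabla u|^p .
\end{equation}

We interpolate by local averages, in the manner of Cl\'ement \cite{Clement}.

\begin{lemma}\label{interp}
Let $\phi\in\Co(\overline U)\cap\W^{1,p}(U)$. For each $\delta$ there is a piecewise affine $g\in\Co(\overline U)$ with $g=\phi$ on $\partial U$, such that $\D[g]\to\E_U[\phi]$ as $\delta\to0$.
\end{lemma}

\begin{proof}
At a vertex $a$, let $g(a)$ be the mean of $\phi$ over the disk centered at $a$ whose radius is the length of the shortest edge at $a$. If $a\in S$, this disk lies in $3S$ and has radius at least $s(S)/4$. Hence $|g-\phi|\le\osc_{3S}\phi$ on $S$, which gives the boundary values.

By Poincar\'e's inequality, $\|\nabla g\|_{\mathscr L^p(S)}\le C\|\nabla\phi\|_{\mathscr L^p(3S)}$. The operation $\phi\mapsto g$ is linear and reproduces affine functions. Therefore
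\[
\int_U|\nabla g-\nabla\phi|^p\le C\sum_S\ \inf_{\xi\in\R^2}\int_{3S}|\nabla\phi-\xi|^p .
\]
The right side tends to $0$ with $\delta$, by bounded overlap and the density of uniformly continuous vector fields in $\mathscr L^p$. The lemma now follows from \eqref{compare}.
\end{proof}

\subsection{The Discrete Boundary-Value Problem}
Put $\Phi(t)=|t|^{p-2}t$. A piecewise affine function $u$ is \emph{$p$-harmonic at the vertex $a$} if $\D$ is stationary under changes of $u(a)$, that is, if
\begin{equation}\label{EL}
\sum_{b\sim a}c_{ab}\,\Phi\big(u(b)-u(a)\big)=0 .
\end{equation}
This property survives adding a constant to $u$ or multiplying $u$ by a real number.

\begin{lemma}[Maximum Principle]\label{max}
Let $u$ and $v$ be $p$-harmonic at the vertices of a finite set $V$, and let $w=\alpha u+\beta v+\gamma$ with $\alpha,\beta,\gamma\in\R$.
\begin{itemize}
\item[(a)] If $a\in V$, the differences $w(b)-w(a)$, $b\sim a$, either all vanish or take both signs.
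\item[(b)] Each $x\in U$ is joined to a vertex outside $V$ by a path on which $w\ge w(x)$. The path consists of a segment in a triangle containing $x$, followed by edges.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose, say, that all the differences are nonnegative. Then each term of the sum \eqref{EL} for $\alpha u$ is at least the corresponding term for $-\beta v$. Both sums vanish, so the terms are equal. Since $\Phi$ is strictly increasing, the differences vanish.

(b) Go from $x$ to a vertex of its triangle at which $w\ge w(x)$. Suppose that all vertices reachable from there along edges with $w\ge w(x)$ belong to $V$. Consider those among them at which $w$ is largest. By (a), this finite set contains all its neighbors, which is impossible in an infinite connected graph.
\end{proof}

\begin{lemma}\label{dirichlet}
Assume that $\partial U$ lies in a continuum $\Gamma\subset\R^2\setminus U$. Let $g\in\Co(\overline U)$ be piecewise affine with $\D[g]<\infty$. Then there is a piecewise affine $u\in\Co(\overline U)$, $p$-harmonic at every vertex, with $u=g$ on $\partial U$ and $\D[u]\le\D[g]$.
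\end{lemma}

\begin{proof}
Exhaust the vertices by finite sets $V_1\subset V_2\subset\cdots$. Let $u_n$ minimize $\D$ among the piecewise affine functions equal to $g$ at the vertices outside $V_n$; this is a coercive problem in finitely many variables. Then $u_n$ is $p$-harmonic on $V_n$, and $\min g\le u_n\le\max g$ by Lemma~\ref{max}(b). A subsequence converges pointwise to a function $u$ that is $p$-harmonic at every vertex, and $\D[u]\le\D[g]$ by Fatou's lemma.

It remains to find the boundary values of $u$. Fix $\zeta\in\partial U$ and write $U_r=U\cap B(\zeta,r)$. We claim that there is $\theta=\theta(p)<1$ such that
\begin{equation}\label{decay}
\sup_{U_r}(u_n-t)^+\le\theta\sup_{U_{5r}}(u_n-t)^+
\qquad\text{if } g\le t\text{ in }U_{5r}\text{ and }10r<\diam\Gamma .
\end{equation}
Granted this, take a small $\rho$ and $t=\sup_{U_\rho}g$. Iterating \eqref{decay} and letting $n\to\infty$, we get $u\le t+\theta^k\osc g$ in $U_{5^{-k}\rho}$. Hence $\limsup_{x\to\zeta}u(x)\le g(\zeta)$. The same argument applies to $-u$, which finishes the proof.

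To prove \eqref{decay}, take any $M>\sup_{U_{5r}}(u_n-t)^+$ and set, in $U_{5r}$,
\[
z=1-\frac{u_n-t}{M}>0,\qquad\Lambda=\log^+\frac1z .
\]
It suffices to show that $\Lambda\le C$ in $U_r$, for then $u_n-t\le(1-e^{-C})M$ there.

Let $0\le\chi\le1$ equal $1$ in $B(\zeta,4r)$ and $0$ outside $B(\zeta,5r)$, with $|\nabla\chi|\le1/r$. The function $\varphi=\chi^p(z^{1-p}-1)^+$ vanishes wherever $u_n=g$, in particular at the vertices outside $V_n$ and on all but finitely many edges. Since $z'$ is constant on each edge, \eqref{EL} gives
\[
\int\Phi(z')\,\varphi'\,d\mu=\sum_{[a,b]}c_{ab}\,\Phi\big(z(b)-z(a)\big)\big(\varphi(b)-\varphi(a)\big)=0 .
\]
Expanding $\varphi'$, we find
\[
(p-1)\int\chi^p|\Lambda'|^p\,d\mu\le p\int\chi^{p-1}|\Lambda'|^{p-1}|\chi'|\,d\mu .
\]
By \eqref{small}, $\mu(U_{5r})\le Cr^2$. So H\"older's inequality yields $\int\chi^p|\Lambda'|^p\,d\mu\le Cr^{2-p}$.

Let $\lambda$ be the piecewise affine function equal to $\Lambda$ at the vertices in $U_{5r}$ and to $0$ at the others. It vanishes near $\partial U$. The triangles that meet $U_{3r}$ lie in $U_{4r}$, and on each of their edges $\lambda'$ is the mean of $\Lambda'$. Hence $\int_{U_{3r}}|\nabla\lambda|^p\le Cr^{2-p}$, and therefore
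\begin{equation}\label{L1}
\int_{U_{3r}}|\nabla\lambda|\le Cr .
\end{equation}

Now let $x\in U_r$ with $\Lambda(x)>0$, so that $u_n(x)>t$. Lemma~\ref{max}(b) gives an edge path with $u_n\ge u_n(x)$ from a vertex in $U_{2r}$ to a vertex outside $V_n$. At the latter vertex $g>t$, so it lies outside $U_{5r}$. Thus each circle about $\zeta$ with radius between $2r$ and $3r$ meets the path, at a point where $\lambda\ge\Lambda(x)$. The circle also meets $\Gamma$, so it passes through points of $U$ where $\lambda=0$. Integrating over these circles, we see that the left side of \eqref{L1} is at least $r\Lambda(x)$. Hence $\Lambda(x)\le C$.
\end{proof}

\section{Replacement Inside a Given Pre-cell}

The following proposition does the work of both the topological and the $p$-harmonic replacements of \cite{IO16}.

\begin{proposition}\label{replace}
Let $A\subset\R^2$ be compact, let $U\subset A$ be a domain, and put $\Gamma=A\setminus U$. Let $f\colon A\to\R^2$ be continuous and of class $\W^{1,p}$ in $U$. Assume that $f$ maps $\Gamma$ monotonically onto the boundary of a closed rectangle $R$, and that $f(\partial U)$ does not lie on a line. Then for each $\eta>0$ there is a continuous $F\colon A\to R$, of class $\W^{1,p}$ in $U$, such that
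\begin{itemize}
\item[(a)] $F=f$ on $\Gamma$;
\item[(b)] $\E_U[F]\le\E_U[f]+\eta$;
\item[(c)] $F$ takes $U$ homeomorphically onto $\inter R$.
\end{itemize}
\end{proposition}

\begin{proof}
\step{1}{Construction}
The set $\Gamma$ is a continuum containing $\partial U$. Apply Lemma~\ref{interp}, and then Lemma~\ref{dirichlet}, to both coordinates of $f$, with the same small $\delta$. This gives a piecewise affine map $F=(u,v)$ on $U$ with the boundary values of $f$. Its coordinates are $p$-harmonic at every vertex, and (b) holds by \eqref{compare}. Put $F=f$ on $\Gamma$, and extend $F$ continuously to the plane in any way.

Below, $L$ is a nonconstant affine function on the target and $w=L\circ F$. Lemma~\ref{max} applies to $w$ with every finite set $V$.

\step{2}{Preimages of half-planes are connected}
The set $\partial R\cap\{L>0\}$ is connected or empty. By monotonicity, so is $\Gamma\cap\{w>0\}$. Let $x\in U$ with $w(x)>0$. By Lemma~\ref{max}(b), the component of $U\cap\{w\ge w(x)\}$ through $x$ contains infinitely many vertices. It therefore accumulates at a point of $\Gamma\cap\{w>0\}$.

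Two things follow. If $L\le0$ on $R$, then $w\le0$ on $A$; hence $F(A)\subset R$. Moreover, $A\cap\{w>0\}$ is connected, so it lies in one component $P$ of the open set $\{w>0\}\subset\R^2$. Likewise $A\cap\{w<0\}$ lies in one component $N$ of $\{w<0\}$.

We shall use this as follows. Let $Z$ be an edge or a vertex on which $w=0$. Suppose that two segments lead from $Z$ into $U\cap\{w<0\}$: one from each endpoint if $Z$ is an edge, and in different directions if $Z$ is a vertex. Join them by a polygonal arc in $N$ and discard loops. We obtain a Jordan curve $J$ that contains $Z$ and initial pieces of both segments, with $J\setminus Z\subset N$. The connected set $P$ misses $J$, so \emph{$P$ lies on one side of $J$}.

\step{3}{No triangle is flattened or folded over}
Let $abc$ and $abd$ be adjacent triangles. We claim that
\begin{equation}\label{edge}
w(a)=w(b)=0,\quad w(d)>0\qquad\Longrightarrow\qquad w(c)<0 .
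\end{equation}
Suppose instead that $w(c)\ge0$. By Lemma~\ref{max}(a), both $a$ and $b$ have neighbors where $w<0$. Form the curve $J$ with $Z=[a,b]$. Since $w\ge0$ on the two triangles, $J$ meets them only along $[a,b]$. Hence $c$ and $d$ lie on opposite sides of $J$. As $d\in P$, we must have $w(c)=0$.

The neighbors of $a$ other than $b$ form an edge path from $c$ to $d$. Follow it from $c$ for as long as $w=0$. The last vertex reached has a neighbor where $w\ne0$, and hence, by Lemma~\ref{max}(a), a neighbor in $P$. We have joined $c$ to $P$ by a path that misses $[a,b]$ and on which $w\ge0$. Such a path misses $J$. This contradiction proves \eqref{edge}.

If $w$ vanished on one triangle, then by \eqref{edge}, applied to $\pm L$, it would vanish on the adjacent ones. It would then vanish on all of $U$, and $f(\partial U)$ would lie on a line. So $F$ is injective on each triangle. Now \eqref{edge} says that adjacent triangles are mapped to opposite sides of the image of their common edge. Thus $F$ is a local homeomorphism in $U$ away from the vertices.

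\step{4}{No vertex is a branch point}
By Step 3, as $x$ runs once around a vertex $a$, the argument of $F(x)-F(a)$ changes strictly monotonically, by $\pm2\pi k$ for some $k\ge1$. Suppose $k\ge2$, and choose $L$ vanishing at $F(a)$. Then four segments issue from $a$ on which $w$ has the signs $+,-,+,-$ in cyclic order. Form $J$ from the two negative segments, with $Z=\{a\}$. The two positive segments lie on opposite sides of $J$, yet both lie in $P$. Hence $k=1$.

\step{5}{Conclusion}
We have shown that $F$ is a local homeomorphism in $U$. In particular $F(U)$ is open, so $F(U)\subset\inter R$. The map $F\colon U\to\inter R$ is proper, because $F(\partial U)\subset\partial R$. It is thus a covering of a simply connected domain by a connected one, that is, a homeomorphism.
\end{proof}

\section{Completing the Proof of Theorem \ref{main}}

Let $\M$ be the class of monotone maps $\overline\X\to\overline\Y$ in $\W^{1,p}(\X,\Y)$, and write $\|f\|=\sup|f|+\|Df\|_{\mathscr L^p(\X)}$. We say that $f\in\M$ \emph{resolves} a point $y\in\overline\Y$ if either
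\begin{itemize}
\item $y\in\Y$ and $f^{-1}(y)$ is a single point, or
\item $y\in\partial\Y$ and $f^{-1}(y)\subset\partial\X$.
\end{itemize}

\begin{proposition}\label{chart}
Let $h\in\M$, let $\kappa$ be a flat chart, and let $\eta>0$. There is $f\in\M$ with $f=h$ on $\partial\X$ and $\|f-h\|<\eta$, which resolves all points resolved by $h$ and all points of $\overline\Y\cap\kappa^{-1}([-1,1]^2)$.
\end{proposition}

\begin{proof}
We use the coordinates $\kappa$ in the target. By Lemma~\ref{top}(b), we may regard the compact set $h^{-1}([-2,2]^2)$ as a subset of the plane. Put $\Omega=\X\cap h^{-1}((-2,2)^2)$. All maps below agree with $h$ outside $\Omega$ and take $\Omega$ into $(-2,2)^2$.

\step{1}{One square}
Let $f\in\M$ be such a map, and let $Q\Subset(-2,2)^2$ be a square as in \eqref{precell}. By Lemma~\ref{cells}, Proposition~\ref{replace} applies to its pre-cell $U$. Define $\tilde f=F$ in $U$ and $\tilde f=f$ elsewhere.

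The difference $F-f$ is continuous on $\overline U$ and vanishes on $\partial U$, so it belongs to $\W^{1,p}_0(U)$. Hence $\tilde f$ is a continuous Sobolev map, and its energy in $\Omega$ exceeds that of $f$ by as little as we please. Both $f$ and $\tilde f$ take $U$ into $Q$, so the fibers over points outside $Q$ are unchanged. The fiber of $\tilde f$ over $y\in\inter R$ is a single point. Over $y\in Q\cap\partial\Pi$ it is the nonempty connected set $f^{-1}(y)\cap\partial\X$. Thus $\tilde f\in\M$, and $\tilde f$ resolves all points of $Q\cap\Pi$ as well as all points resolved by $f$.

\step{2}{Three grids}
For $0<\varepsilon<\frac12$, consider the three grids of open squares of side $\varepsilon$ with corners in $\varepsilon\big(\mathbb Z^2+(\frac i3,\frac i3)\big)$, $i=0,1,2$. Each coordinate of a point can lie on the lines of at most one grid, so these squares cover the plane. Starting from $h$, apply Step 1 to the finitely many squares that meet $[-1,1]^2\cap\Pi$, one grid after another. The resulting map $f_\varepsilon\in\M$ resolves all the required points.

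The squares of one grid are disjoint. So each grid changes the value at a given point at most once, and by at most $\sqrt2\,\varepsilon$. Choosing the energy increments small enough, we get
\[
|f_\varepsilon-h|\le3\sqrt2\,\varepsilon,\qquad\E_\Omega[f_\varepsilon]\le\E_\Omega[h]+\varepsilon .
\]

\step{3}{Convergence}
By \eqref{strong}, $f_\varepsilon\to h$ uniformly and in $\W^{1,p}(\Omega,\R^2)$ as $\varepsilon\to0$. By Lemma~\ref{shear}, this convergence persists when the shear is undone. It also persists under the remaining changes of coordinates, which are of class $\Co^1$ and are used only on compact sets. Hence $\|f_\varepsilon-h\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose flat charts $\kappa_1,\dots,\kappa_n$ such that the sets $\kappa_i^{-1}([-1,1]^2)$ cover $\overline\Y$. Starting from $h$, apply Proposition~\ref{chart} in each of them in turn, with $\eta=1/(nj)$. We obtain $h_j\in\M$ with $h_j=h$ on $\partial\X$ and $\|h_j-h\|<1/j$. This gives (ii), (iii) and (iv).

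The map $h_j$ resolves every point of $\overline\Y$. Hence $h_j^{-1}(\Y)=\X$, and $h_j\colon\X\to\Y$ is a continuous bijection. It is a closed map because $\overline\X$ is compact. This gives (i).
\end{proof}

\section{Afterword}

The equality of topological types enters the proof only through Lemma~\ref{top}, and the Lipschitz condition only through the existence of flat charts. No regularity of $\partial\X$ is involved, since Lemma~\ref{dirichlet} asks only that the boundary of the pre-cell lie in a continuum outside it. The assumption $p>1$ is used in \eqref{strong}, in the strict monotonicity of $\Phi$, and in the logarithmic estimate. Like the proof in \cite{IO16}, ours says nothing about $p=1$.

\end{document}
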